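# Dynamo transition in the untruncated magnetohydrodynamic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two steady forcings of the three-dimensional magnetohydrodynamic (MHD) equations in a long periodic box are analysed without truncation. One is mirror symmetric, hence nonhelical, and the other is helical. For any prescribed magnetic Prandtl number, the box can be chosen so that the transition is completely determined. At all amplitudes up to slightly above a critical value, every Leray–Hopf solution becomes smooth and converges to a steady state. At or below the critical value the magnetic field always decays. Above it, the nonhelical forcing has exactly nine steady states, four of which are stable dynamos with zero kinetic, current and magnetic helicity. The helical forcing has exactly three, two of which are stable dynamos.

## I. Introduction

A conducting fluid that is stirred strongly enough can sustain a magnetic field. This effect underlies planetary and stellar magnetism [1], and its onset has been observed in liquid sodium [2]. A theory of the transition should give the threshold, decide whether a finite field can survive below it, and identify the states reached above it. A central parameter is the magnetic Prandtl number $P=\nu/\eta$, the ratio of viscosity to magnetic diffusivity, which is small in liquid metals.

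These questions have been studied in truncated models. Verma et al. [3] kept three velocity and three magnetic modes and found pitchfork bifurcations. Their helical model is a dynamo for every $P$, and their nonhelical model only for $P>1$. They also stated that the nonhelical model settles on a fixed point from any initial condition. Later models show subcritical onsets [4] and secondary bifurcations [5]. None of these works controls the discarded modes.

Rigorous results without truncation are of a different kind. Kinematic theory, from periodic flows [6] to the recent smooth fast dynamo [7], omits the Lorentz force. For the coupled equations, Gérard-Varet [8], Bouya [9], and Navarro-Fernández and Villringer [10] proved nonlinear instability of nonmagnetic flows, which does not determine the final state. Results are also available on the existence and smoothness of steady solutions [11] and on the stability of decaying solutions [12]. Saturation of scale-separated dynamos has been described by formal expansions [1,13]. We know of no earlier theorem that determines the fate of all solutions on both sides of a dynamo threshold.

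In this paper we prove such a theorem, for any $P$, with and without net helicity. A low-dimensional equation with a controlled error is derived along the way. We borrow three ideas: the quenched $\alpha$-effect [1,13], the separation of means and fluctuations used for thin domains [14], and the adjointness of the induction operator [15].

## II. Derivation of the low-dimensional equation

### A. Forcing and main result

With unit magnetic diffusivity, the equations are

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u&=B\cdot\nabla B+P\Delta u-\nabla p+f,\\
\partial_tB+u\cdot\nabla B&=B\cdot\nabla u+\Delta B,\qquad \nabla\cdot u=\nabla\cdot B=0 .
\end{aligned}\tag{1}
$$

The periodic box $\Omega$ has sides $2\pi,2\pi,2\pi/\varepsilon$, and $u$ and $B$ have zero average. A *solution* means a Leray–Hopf weak solution that satisfies the energy inequality from almost every starting time. Such solutions exist for all finite-energy data. A solution coincides with the local strong solution issued from any such starting time at which it lies in $H^1$. We use this standard theory [16] freely.

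Put $Z=\varepsilon z$ and $T=\varepsilon^2t$. The force acts in layers of half-width $w=\delta^2$ in $Z$, with the following centres, directions and signs.

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $Z_j$ | $-\pi/4$ | $-3\pi/4$ | $\pi/4$ | $3\pi/4$ |
| $n_j$ | $\hat x$ | $\hat y$ | $\hat x$ | $\hat y$ |
| $\chi_j$ | $+1$ | $+1$ | $-1$ | $-1$ |

Layers 1 and 2 form the first *loop*, and layers 3 and 4 the second. The partner of $j$ in its loop is $j^*$. We use $\ell=1$ or $\ell=2$ loops.

Fix a smooth even function $\beta$ supported in $[-1,1]$ with $\int\beta^2=1$. Set $\beta_j(Z)=w^{-1/2}\beta((Z-Z_j)/w)$, $\tau_j=\hat z\times n_j$ and $\theta_j=n_j\cdot\mathbf x$. Define the solenoidal field

$$
U=2\sum_{j=1}^{2\ell}\Big[\beta_j\,(\tau_j\cos\theta_j+\chi_j\hat z\sin\theta_j)+\varepsilon\chi_j\beta_j'\,n_j\cos\theta_j\Big],\tag{2}
$$

and take

$$
u_A=A\varepsilon^{1/2}U,\qquad f=-P\Delta u_A+u_A\cdot\nabla u_A .\tag{3}
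$$

The *fluid state* $(u_A,0)$ solves (1) for every amplitude $A\ge0$. For $\ell=1$ it has nonzero helicity. For $\ell=2$, both $u_A$ and $f$ are invariant under the reflection

$$(Ru)(x,y,z)=(u_x,u_y,-u_z)(x,y,-z),$$

so their helicities vanish. We call these the helical and nonhelical forcings.

**Theorem.** *Fix $P_0\in(0,1)$ and $\ell\in\{1,2\}$. Let $\delta$ be small enough in terms of $P_0$, and let $\varepsilon$ be small enough in terms of $P_0$ and $\delta$. There is a number $A_c=1+O(\delta^2)$, independent of $P$, such that the following hold for all $P\in[P_0,1/P_0]$ and $0\le A^2\le1+\delta$.*

1. *Every solution is smooth after a finite time and converges to a steady state in every $C^k$ norm.*
2. *If $A\le A_c$, the fluid state is the only steady state.*
3. *If $A>A_c$, there are exactly $3^\ell$ steady states, labelled by $\xi\in\{-1,0,1\}^\ell$. The label $0$ is the fluid state. In each layer $j$ of loop $i$, the horizontal average $H$ of $B$ satisfies*
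$$
n_j\cdot H=(\xi_i+O(\delta))\sqrt{P\,(A/A_c-1)} .\tag{4}
$$
*The $2^\ell$ states with all $\xi_i\ne0$ are exponentially stable. The others are unstable.*
4. *For $\ell=2$, the four stable states have zero kinetic, current and magnetic helicity.*

The proof occupies the rest of this section and Sec. III. The constants $C,c,r_0,\gamma$, and those in $O(\cdot)$, depend only on $P_0$ and $\beta$. A constant $C_\delta$ may also depend on $\delta$, and $o(1)$ tends to zero with $\varepsilon$ at fixed $\delta$. None of them depends on the solution. We write $\lambda=A^2$.

### B. Mean fields and fluctuations

Write $(u,B)=m+\varepsilon^{1/2}\varphi$, where $m=(V,H)$ is the horizontal average and $\varphi=(v,b)$. The vectors $V$ and $H$ are horizontal. Let $\mathsf D=\mathrm{diag}(P,1)$, and let $Q$ be the symmetric bilinear form for which $\nabla\cdot Q$ gives the nonlinear terms of (1) in divergence form. Let $\Pi$ be the solenoidal projection followed by removal of the horizontal average. Then

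$$
\partial_Tm=\mathsf D\partial_Z^2m+\partial_ZS(\varphi),\qquad
S(\varphi)=\big(\overline{b_zb_h-v_zv_h},\ \overline{b_zv_h-v_zb_h}\big),\tag{5}
$$

$$
\partial_t\varphi=\mathsf D\Delta\varphi+\Pi\nabla\cdot\big[2Q(m,\varphi)+\varepsilon^{1/2}Q(\varphi,\varphi)\big]+F .\tag{6}
$$

Here the bar is the horizontal average, the subscript $h$ denotes horizontal components, and $F=\varepsilon^{-1/2}\Pi(f,0)$. The fluid state is $m=0$, $\varphi=\varphi_A=(AU,0)$, and $S(\varphi_A)=0$.

Let $U^0$ be (2) without its last term, and put $F^0=(PAU^0,0)$. The root-mean-square norm over $\Omega$ is denoted by $\|\cdot\|$, with inner product $\langle\cdot,\cdot\rangle$. We have $\|F-F^0\|\le C_\delta\varepsilon^{1/2}$.

*Local response.* The operator

$$\Lambda(m)\varphi=(V\cdot\nabla v-H\cdot\nabla b,\ V\cdot\nabla b-H\cdot\nabla v)$$

is skew-symmetric. The equation $-\mathsf D\Delta_h\varphi^0+\Lambda(m)\varphi^0=F^0$ is solved by

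$$
\varphi^0(m)=2\sum_j\beta_j\,\mathrm{Re}\big[(\hat v_j,\hat b_j)(\tau_j-i\chi_j\hat z)e^{i\theta_j}\big],
$$

where, with $V_j=n_j\cdot V$ and $H_j=n_j\cdot H$,

$$(P+iV_j)\hat v_j-iH_j\hat b_j=PA,\qquad (1+iV_j)\hat b_j-iH_j\hat v_j=0 .$$

For real $m$ the matrix of this system has real part $\mathsf D$ and symmetric imaginary part. Hence $\hat v_j,\hat b_j$ and all their derivatives in $m$ are bounded. Substitution in (5) gives

$$
S^0(m):=S(\varphi^0(m))=\Big(0,\ 4\sum_j\chi_j\beta_j^2\,\lambda g(H_j,V_j)\,\tau_j\Big),\tag{7}
$$

$$
g(H,V)=\frac{P^2H}{(P+H^2-V^2)^2+(1+P)^2V^2}.
$$

In particular $g(H,0)=H(1+H^2/P)^{-2}$, the classical quenching law.

*Green operators.* Define

$$
\mathcal GW(t)=\int_0^\infty e^{t'\mathsf D\Delta}\Pi\nabla\cdot W(t-t')\,dt',\qquad
\mathcal K\Sigma(T)=\int_0^\infty\partial_Ze^{T'\mathsf D\partial_Z^2}\Sigma(T-T')\,dT' .
$$

The kernel $\Gamma$ of $e^{t\mathsf D\Delta}\Pi\nabla\cdot$ on $\mathbb T^2\times\mathbb R$ satisfies

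$$
\int|\Gamma(t,\mathbf x)|\,e^{|z|/4}\,d\mathbf x\le Ct^{-1/2}e^{-2ct}.\tag{8}
$$

Indeed, after removal of the horizontal average, the $l$th derivatives of the heat kernel have weighted integrals at most $Ct^{-l/2}e^{-2ct}$. The pressure term is handled by $|\mathbf k|^{-2}e^{-t|\mathbf k|^2}=\int_t^\infty e^{-t'|\mathbf k|^2}dt'$.

Let $K(T,Z)$ be the $Z$-derivative of the $2\pi$-periodic heat kernel. It is odd in $Z$, nonpositive for $0<Z<\pi$, and zero at $Z=\pi$. Also $\int_0^\infty e^{T/2}|K|\,dT\le C$ uniformly in $Z$.

Introduce the weight

$$\rho(Z)=1+w^{-1/2}\sum_je^{-\mathrm{dist}(Z,Z_j)/w},$$

and the norms $\|\varphi\|_\rho=\sup|\varphi|/\rho$ and $\|\Sigma\|_{\rho^2}=\sup|\Sigma|/\rho^2$. We have $|U|\le C\rho$, $\int\rho^2dZ\le C$ and $|\partial_z\log\rho|\le\varepsilon/w$. Therefore

$$
\|\mathcal GW\|_\rho\le C\|W\|_\rho,\qquad\|\mathcal K\Sigma\|_\infty\le C\|\Sigma\|_{\rho^2}.\tag{9}
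$$

*Coupling of the layers.* The function $k(T)=-4K(T,\pi/2)$ is nonnegative, with Laplace transform

$$\hat k(s)=\mathrm{sech}(\pi\sqrt s/2).$$

In particular $\int k=1$. Suppose that $\Sigma=(0,4\sum\chi_j\beta_j^2e_j\tau_j)$, where $e_j(T,Z)$ is defined on layer $j$. Put $\bar e_j=\int\beta_j^2e_j\,dZ$. Then the magnetic part $H$ of $\mathcal K\Sigma$ satisfies, on layer $j$,

$$
H_j=(\mathcal K_0e)_j+O(w)\|e\|_\infty,\qquad(\mathcal K_0e)_j:=k*\bar e_{j^*}.\tag{10}
$$

To see this, note that a layer $j'$ parallel to $j$ contributes nothing, since $n_j\cdot\tau_{j'}=0$. The partner is at distance $\pi/2$, and the table gives it the kernel $+k$. The remaining layer is at distance $\pi$, where $K$ vanishes. Near both distances $|\partial_ZK|\le Ce^{-T}$, which gives the error term.

### C. Large-time bounds for arbitrary initial data

Fix any solution. Below, $I$ is any sufficiently late unit interval in $T$, and $m_N$ is the part of $m$ with $Z$-wavenumbers $|n|\le N$. Let $E=\|m\|^2+\varepsilon\|\varphi\|^2$.

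**Lemma 1.** *The quantities $\sup_IE$, $\int_I\|\nabla\varphi\|^2$ and $\varepsilon\int_I\|\partial_Zm\|^2$ are at most $C_\delta$, and*

$$\int_I\|m-m_N\|^2\le C_\delta(N^{-1}+\varepsilon^{1/5}).$$

*Proof.* The energy inequality is

$$
E\Big|_{T_1}^{T_2}+2\int_{T_1}^{T_2}\Big(\|\mathsf D^{1/2}\partial_Zm\|^2+\frac1\varepsilon\|\mathsf D^{1/2}\nabla\varphi\|^2\Big)\le\frac2\varepsilon\int_{T_1}^{T_2}\langle F,\varphi\rangle .\tag{11}
$$

Since $\|\varphi\|\le\|\nabla\varphi\|$, the right side can be absorbed at the cost $C_\delta(T_2-T_1)/\varepsilon$. Hence $E_\infty:=\max(1,\limsup E)\le C_\delta/\varepsilon$. At late times,

$$\int_{T_1}^{T_2}\|\nabla\varphi\|^2\le C_\delta(T_2-T_1+\varepsilon E_\infty).$$

The Fourier coefficients of $S$ are bounded by $C\|\varphi\|^2$. Cutting the Duhamel integral for (5) into pieces of length $n^{-2}$ gives, at late times,

$$
|\hat m_n|\le C_\delta\big(|n|^{-1}+\varepsilon E_\infty|n|\big).\tag{12}
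$$

For $1\le N\le1/\varepsilon$ the dissipation in (11) is at least $cN^2(E-\|m_N\|^2)$. Gronwall's inequality and (12) then yield

$$E_\infty\le C_\delta\big(1+\varepsilon^{-1}N^{-2}+\varepsilon^2E_\infty^2N^3\big).$$

The admissible choice $N=(\varepsilon^3E_\infty^2)^{-1/5}$ gives $E_\infty\le C_\delta(1+\varepsilon^{1/5}E_\infty^{4/5})$. Thus $E_\infty\le C_\delta$, and (11) gives the two dissipation bounds. For the last claim, use (12) for $|n|\le\varepsilon^{-3/5}$ and the bound on $\partial_Zm$ for larger $|n|$. ∎

From now on $N=\varepsilon^{-1/10}$ and $\varphi^*=\varphi^0(m_N)$.

**Lemma 2.** *We have*

$$\int_I\|\nabla(\varphi-\varphi^*)\|^2\le C_\delta\varepsilon^{1/20},\qquad\int_I\|S(\varphi)-S^0(m)\|_{L^1(dZ)}\le C_\delta\varepsilon^{1/40}.$$

*Proof.* For each vertical component $\mathrm{Re}(\alpha e^{i\theta_j})$ of $\varphi^*$, add the term $n_j\mathrm{Re}(i\varepsilon\,\partial_Z\alpha\,e^{i\theta_j})$. The result is a solenoidal field $\psi$ with zero horizontal average. Lemma 1, Bernstein's inequality and (5) give

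$$|\psi-\varphi^*|+|\nabla\psi-\nabla_h\varphi^*|\le C_\delta\varepsilon N^2,\qquad\int_I\|\partial_T\psi\|_\infty\le C_\delta N^{5/2}.$$

Test (6) against $\psi$ and integrate in $T$ over $I$. Since $\sup_I\|\varphi\|\le C_\delta\varepsilon^{-1/2}$, the time derivative contributes at most $C_\delta\varepsilon^{3/2}N^{5/2}$. The terms containing $\partial_zm=\varepsilon\partial_Zm$ contribute at most $C_\delta\varepsilon^{1/2}$. So do the term $\varepsilon^{1/2}Q(\varphi,\varphi)$ and the replacement of $(\psi,F)$ by $(\varphi^*,F^0)$.

Write $D(\varphi,\varphi')=\langle\mathsf D\nabla\varphi,\nabla\varphi'\rangle$, and let $D_h$ be its horizontal part. Up to errors $C_\delta\varepsilon^{1/2}$, the tested equation and (11) give

$$
\int_ID_h(\varphi,\varphi^*)=\int_I\big[\langle\varphi,\Lambda(m)\varphi^*\rangle+\langle F^0,\varphi^*\rangle\big],\qquad
\int_ID(\varphi,\varphi)\le\int_I\langle F^0,\varphi\rangle .
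$$

The equation defining $\varphi^*$ gives exactly

$$
D_h(\varphi,\varphi^*)=\langle F^0,\varphi\rangle-\langle\varphi,\Lambda(m_N)\varphi^*\rangle,\qquad D_h(\varphi^*,\varphi^*)=\langle F^0,\varphi^*\rangle .
$$

Combining these four relations, we obtain

$$
\int_I\big[D(\varphi,\varphi)-2D_h(\varphi,\varphi^*)+D_h(\varphi^*,\varphi^*)\big]\le\int_I\langle\varphi,\Lambda(m_N-m)\varphi^*\rangle+C_\delta\varepsilon^{1/2}.
$$

By Lemma 1 the right side is at most $C_\delta\varepsilon^{1/20}$. The first claim follows, since $|\partial_z\varphi^*|\le C_\delta\varepsilon N^2$. The second follows because $S$ is quadratic and $S^0$ is Lipschitz. ∎

Let $m^\sharp=\mathcal KS^0(m)$, with $m$ extended by zero to negative times. By (7), its velocity part vanishes.

**Lemma 3.** *We have $\int_I\|m-m^\sharp\|_\infty\le C_\delta\varepsilon^{1/50}$, and $\|m^\sharp\|_\infty\le C\delta^{1/2}$ at late times.*

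*Proof.* By (5) and Lemma 2, $\int_I|\hat m_n-\hat m_n^\sharp|\le C_\delta\varepsilon^{1/40}/|n|$. Sum this over $|n|\le\varepsilon^{-2}$. The higher modes contribute at most

$$C\varepsilon\int_I\big(\|\partial_Zm\|+\|\partial_Zm^\sharp\|\big)\le C_\delta\varepsilon^{1/2},$$

by Lemma 1 and the energy estimate for $m^\sharp$. This proves the first claim.

The function $S^0$ is bounded and Lipschitz, and $\|K(T)\|_{L^1}\le CT^{-1/2}e^{-T/2}$. Hence $m^\sharp=\mathcal KS^0(m^\sharp)+o(1)$ uniformly at late times. Let $\Xi$ be the limit superior in time of the maximum of $|H_j^\sharp|$ over all layers $j$. By (10),

$$\Xi\le(1+2\delta)\max_{0\le H\le\Xi}g(H,0)+o(1).$$

The function $g(H,0)$ increases up to its maximum at $H=\sqrt{P/3}$, where it equals $9H/16$. This excludes $\Xi\ge\sqrt{P/3}$. In the remaining range $g(\Xi,0)\le\Xi-c\,\Xi^3$, so $\Xi\le C\delta^{1/2}$. The bound on $m^\sharp$ follows from (7) and (9). ∎

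**Lemma 4.** *The solution is eventually smooth, and at late times*

$$
\|m\|_\infty\le C\delta^{1/2},\qquad\|\varphi-\varphi_A\|_\rho\le2 .\tag{13}
$$

*Proof.* By Lemmas 2 and 3, there is a late starting time for the energy inequality at which the solution is in $H^1$ and

$$\|m-m^\sharp\|_\infty\le\varepsilon^{1/60},\qquad\|\nabla(\varphi-\varphi^*)\|\le\varepsilon^{1/50}.$$

Call this time $t=0$. From then on the solution is the strong solution, for as long as the latter exists.

Put $\zeta=\varepsilon^{1/2}(\varphi-\varphi_A)$. The volume of $\Omega$ is of order $\varepsilon^{-1}$. Hence $\zeta(0)$ is the sum of a field bounded by $C_\delta\varepsilon^{1/2}$ and a field of norm $C\varepsilon^{1/50}$ in $H^1(\Omega)\subset L^6(\Omega)$. The embedding constant does not depend on $\varepsilon$. It follows that

$$|e^{t\mathsf D\Delta}\zeta(0)|\le\omega(t):=\varepsilon^{1/60}t^{-1/4}e^{-ct}.$$

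Let $\varpi=\varepsilon^{1/2}\rho+\omega$, and suppose that $\|m\|_\infty\le r_0$ and $|\zeta|\le2\varpi$ on $(0,t_1]$. This holds for small $t_1$, because $t^{1/4}\|\zeta\|_\infty\to0$ as $t\to0$ for $H^1$ data.

By (8), the Duhamel operator of (6) maps a tensor bounded by $\varpi$ to a field bounded by $C\varpi$. It maps a tensor bounded by $\varpi^2$ to a field bounded by $o(1)\varpi$. Therefore

$$|\zeta|\le\omega+(Cr_0+o(1))\varpi\le\tfrac32\varpi$$

once $r_0$ is fixed small enough.

We can now split $S(\varphi)-S^0(m)=S_1+S_2$, with

$$|S_1|\le\min\big(C_\delta,|S(\varphi)-S^0(m)|\big),\qquad|S_2|\le C\omega^2/\varepsilon .$$

By Lemma 2, $S_1$ is $o(1)$ in $L^4(dT\,dZ)$ on unit time intervals. The kernel $K$ lies in $L^{4/3}$ and decays exponentially, so $S_1$ changes $m-m^\sharp$ by $o(1)$ uniformly. The contribution of $S_2$ is at most

$$C\int_0^t(t-t')^{-1/2}\omega(t')^2\,dt'\le C\varepsilon^{1/30}.$$

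Thus $\|m\|_\infty\le C\delta^{1/2}<r_0$. Both assumed bounds have improved, so they persist and the strong solution is global. Since $\omega\to0$, (13) follows. ∎

By parabolic regularity, the time translates of the solution are now precompact in every $C^k$. Their limits are defined for all times and satisfy (13). We call solutions with these two properties *small*.

### D. Elimination of the damped modes

A small solution satisfies

$$
m=\mathcal KS(\varphi),\qquad
\varphi=\varphi_A+\mathcal G\big[2Q(m,\varphi)+\varepsilon^{1/2}\big(Q(\varphi,\varphi)-Q(\varphi_A,\varphi_A)\big)\big].\tag{14}
$$

We study (14) in spaces of bounded continuous complex functions, with time in $\mathbb R$ or $(-\infty,0]$. The parameter $\lambda$ lies in $[0,1+\delta]$ or in a fixed complex disc about $1$. All maps below are analytic, depend only on the past, and commute with time translation. Except in (13), the balls used have radii depending only on $P_0$ and $\beta$.

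*The fluctuations.* For $\|m\|_\infty\le r_0$, with $r_0$ reduced if necessary, (9) makes the second equation of (14) a contraction on $\|\varphi-\varphi_A\|_\rho\le2$. Call its solution $\Phi[m]$. Then $\Sigma=S(\varphi)$ solves

$$\Sigma=\Psi(\Sigma):=S(\Phi[\mathcal K\Sigma]).$$

On a ball in the norm $\|\cdot\|_{\rho^2}$ we claim that

$$
\|\Psi(\Sigma)-S^0(\mathcal K\Sigma)\|_{\rho^2}\le C_\delta\varepsilon^{1/2}\le\delta^4 .\tag{15}
$$

Indeed, $m=\mathcal K\Sigma$ is Hölder continuous with exponents $1/2$ in $Z$ and $1/4$ in $T$, with constant $C_\delta$. The same holds for $\varphi^0(m)$, continued analytically in $m$. By (8), freezing $(T,Z)$ inside $\mathcal G$ therefore costs at most $C_\delta\varepsilon^{1/2}$. The frozen equation, without terms of order $\varepsilon^{1/2}$, is the one that defines $\varphi^0$. So $\varphi^0(m)$ solves the contraction equation up to $C_\delta\varepsilon^{1/2}$, which proves (15).

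Now write

$$\Sigma=\Big(0,4\sum_j\chi_j\beta_j^2e_j\tau_j\Big)+\delta^2Y,$$

where $e_j=\lambda g(H_j,V_j)$ on layer $j$ and $\delta^2Y=\Psi(\Sigma)-S^0(\mathcal K\Sigma)$. Give $X=(e,Y)$ the norm $\max(\|e\|_\infty,\|Y\|_{\rho^2})$. By (10) and (15), the equation $\Sigma=\Psi(\Sigma)$ is equivalent to

$$
X=\big(\lambda g(\mathcal K_0e,0),\,0\big)+\mathcal R(X),\qquad\mathcal R(0)=0,\quad\|\mathcal R(X)\|\le C\delta^2\tag{16}
$$

on a ball. Cauchy's estimate bounds the derivatives of $\mathcal R$ by $C\delta^2$ on a smaller ball. Small solutions have $\|X\|\le C\delta^{1/2}$.

If $0\le\lambda\le1-\delta$ and $X$ is real, then $|g(H,0)|\le|H|$ gives $\|X\|\le(1-\delta+C\delta^2)\|X\|$. Hence **for $\lambda\le1-\delta$ the only small solution is the fluid state**. The same estimate applies to the linearised equation. It remains to treat $\lambda$ near $1$.

*One amplitude per loop.* For loop $i$, put

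$$p_i=\tfrac12(\bar e_j+\bar e_{j^*}),\qquad d_i=\tfrac12(\bar e_j-\bar e_{j^*}),$$

and define

$$a_i=h*p_i,\qquad h(T)=\frac8{\pi^2}\int_T^\infty k .$$

Then $\int h=1$ and $\dot a=(8/\pi^2)(p-k*p)$, where the dot is $d/dT$.

Consider the linear equation $X=(\mathcal K_0e,0)+\varrho$. Let $\varrho_p$ and $\varrho_d$ be formed from $\varrho$ as $p$ and $d$ are formed from $X$. The equation says that $Y=\varrho_Y$, that $e_j-\bar e_j=\varrho_j-\bar\varrho_j$, and that

$$d+k*d=\varrho_d,\qquad p-k*p=\varrho_p .$$

The last two relations are equivalent to

$$
d=\varrho_d+k_-*\varrho_d,\qquad p=a+\varrho_p+k_+*\varrho_p,\qquad\dot a=\frac8{\pi^2}\varrho_p,
$$

where

$$
\hat k_-=-\frac1{2\cosh^2(\pi\sqrt s/4)},\qquad\hat k_+=\frac1{2\sinh^2(\pi\sqrt s/4)}-\frac8{\pi^2s}.
$$

Both symbols are analytic for $\mathrm{Re}\,s>-4$ and bounded by $C/(1+|s|)$ for $\mathrm{Re}\,s\ge-3$. By the Paley–Wiener theorem, $e^{2T}k_\pm\in L^1$. The equivalence is therefore an identity between integrable convolution kernels, and it is checked by multiplying their symbols.

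Thus $X=\iota a+\mathcal Q\varrho$, where $\mathcal Q$ is bounded and $\iota a$ has $e_j=a_i$ on loop $i$ and $Y=0$. In (16) we have

$$\varrho=\big(\lambda g(\mathcal K_0e,0)-\mathcal K_0e,\,0\big)+\mathcal R(X).$$

Its Lipschitz constant is $O(|\lambda-1|+\|X\|^2+\delta^2)$. The contraction principle therefore determines $X$ from $a$, and leaves a closed equation $\dot a=\mathcal F[a]$.

The symmetry $B\to-B$ makes $\mathcal F$ odd. Setting $\mathcal R=0$ changes $\mathcal F$ by $O(\delta^2)$ on a ball. Using $g(H,0)=H-2H^3/P+O(H^5)$ and Cauchy's estimate, we find

$$
\dot a=\mathcal Ma-\kappa(k*a)^3+\mathcal E[a],\qquad\kappa=\frac{16}{\pi^2P},\tag{17}
$$

with the cube taken componentwise. The linear part is

$$
\mathcal Ma=\frac8{\pi^2}(\lambda-1)\,k*a+O(\delta^2+|\lambda-1|^2)\|a\|_\infty .\tag{18}
$$

For $|\lambda-1|\le\delta$ and $\|a\|_\infty\le C\delta^{1/2}$, the remainder satisfies $\mathcal E[0]=0$ and $\|D\mathcal E[a]\|\le C\delta\|a\|_\infty^2$.

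*The growth rate.* Assume from now on that $\lambda$ is real with $|\lambda-1|\le\delta$. All kernels above decay exponentially. The estimates for the problem linearised at $X=0$ therefore also hold in the norm $\sup_{T\le0}e^{\gamma T}|\cdot|$, for a small fixed $\gamma>0$. In that norm $\|\mathcal M\|\le C\delta$. Consequently $\mathcal Me^{sT}=M(s)e^{sT}$, where the matrix $M(s)$ is analytic and $O(\delta)$ for $\mathrm{Re}\,s>-\gamma$.

For $\ell=1$, the equation $s=M(s)$ has exactly one root $\sigma$ in $|s|\le\gamma/2$, and this root is real. For $\ell=2$, reflection exchanges $a_1$ and $a_2$. The sectors $a_1=\pm a_2$ then have one real root $\sigma_\pm$ each.

Every step of the reduction is reversible. Hence $\varepsilon^2\sigma_\pm$ are exactly the eigenvalues of modulus at most $\varepsilon^2\gamma/2$ of the induction operator

$$L_uB=\nabla\times(u\times B)+\Delta B,\qquad u=u_A,$$

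in the sectors $RB=\pm B$. The same holds for $\varepsilon^2\sigma$ when $\ell=1$.

The two roots coincide, by the adjointness argument of [15]. On solenoidal fields of zero average, integration by parts gives

$$\mathrm{curl}\,L_u^*=L_{-u}\,\mathrm{curl}.$$

Translation by $(\pi,\pi,0)$ changes $u_A$ into $-u_A$ and commutes with $R$, whereas curl anticommutes with $R$. So the adjoint of the even part of $L_u$ is conjugate to its odd part. Thus $\sigma_+=\sigma_-=:\sigma$.

Apply (18) to constant $a$ and use Cauchy's estimate in $\lambda$. In one sector, the scalar $M(0)$ has $\lambda$-derivative $8/\pi^2+O(\delta)$, and it has a unique zero $\lambda_c=1+O(\delta^2)$. Since $M'(s)=O(\delta)$,

$$
\sigma=\frac8{\pi^2}\,(1+O(\delta))\,(\lambda-\lambda_c).\tag{19}
$$

Set $A_c=\sqrt{\lambda_c}$. This is the only amplitude in our range at which $L_{u_A}$ has a kernel. That operator does not contain $P$, so **$A_c$ is independent of $P$**.

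Finally, for $T'\le T$ write

$$a(T')=e^{\sigma(T'-T)}a(T)+\int_T^{T'}e^{\sigma(T'-T'')}(\dot a-\sigma a)(T'')\,dT''.$$

Apply $\mathcal M$ and use the weighted bound together with $M(\sigma)=\sigma$. This gives $\mathcal Ma-\sigma a=\mathcal H(\dot a-\sigma a)$, where $\mathcal H$ is linear and has norm $O(\delta)$ on bounded functions. Inverting $1-\mathcal H$ turns (17) into the equivalent equation

$$
\boxed{\ \dot a=\sigma a-\kappa(k*a)^3+\mathcal E_1[a]\ }\tag{20}
$$

with $\mathcal E_1[0]=0$ and $\|D\mathcal E_1[a]\|\le C\delta\|a\|_\infty^2$. Each small solution is determined by a solution of (20) with $\|a\|_\infty\le C\delta^{1/2}$. Conversely, each real solution of (20) of this size gives a solution of (1).

## III. Analysis of the reduced equation

### A. Threshold, convergence and stability

We have $a-k*a=(\pi^2/8)\,h*\dot a$, and (20) gives $\|\dot a\|_\infty\le C\delta\|a\|_\infty$. Hence, for small solutions,

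$$
\dot a_i=\sigma a_i-\kappa a_i^3+O(\delta\|a\|_\infty^3).\tag{21}
$$

Suppose that $r=\|a\|_\infty>0$ and $\sigma<(\kappa-C\delta)r^2$. Whenever $|a_i|$ is close to $r$, it then decreases at a rate bounded away from zero. Following it backward in time, it would exceed $r$. Therefore

$$
a=0\quad\text{or}\quad\|a\|_\infty^2\le\sigma/(\kappa-C\delta).\tag{22}
$$

For $A\le A_c$ we have $\sigma\le0$ or $\lambda\le1-\delta$, so the fluid state is the only small solution. By Lemma 4, every solution converges to it. This proves statement 2, and statement 1 for $A\le A_c$.

Now let $\sigma>0$ and write $a=\sqrt{\sigma/\kappa}\,\alpha$. By (21) and (22),

$$
\sigma^{-1}\dot\alpha_i=\alpha_i-\alpha_i^3+O(\delta).\tag{23}
$$

For constant $\alpha$, (20) is a $C^1$ perturbation of size $O(\delta)$ of $\alpha_i-\alpha_i^3=0$. It therefore has a constant solution within $C\delta$ of each $\xi\in\{-1,0,1\}^\ell$.

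This is the only solution that stays within $C\delta$ of $\xi$ for all real times. Indeed, the difference $\alpha^\Delta$ of two such solutions satisfies $\|\dot\alpha^\Delta\|_\infty\le C\sigma\|\alpha^\Delta\|_\infty$ by (20). Replacing $k*\alpha^\Delta$ by $\alpha^\Delta$ as before gives

$$\sigma^{-1}\dot\alpha^\Delta_i=(1-3\xi_i^2)\,\alpha^\Delta_i+O(\delta\|\alpha^\Delta\|_\infty).$$

The coefficient $1-3\xi_i^2$ is $1$ or $-2$. Integrating from $+\infty$ or from $-\infty$, respectively, gives $\|\alpha^\Delta\|_\infty\le C\delta\|\alpha^\Delta\|_\infty$, so $\alpha^\Delta=0$.

Consider now an arbitrary solution of (1). Define $a$ for it by the same formulas, with $e$ set to zero before the solution becomes smooth. Along any convergent sequence of time translates, $a$ and $\dot a$ converge locally uniformly to those of a small solution. Hence (23) holds at late times, with its constant doubled.

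Outside three intervals of radius $C\delta$ around $-1$, $0$ and $1$, the right side of (23) has the sign of $\alpha_i-\alpha_i^3$ and is bounded away from zero. The two outer intervals trap $\alpha_i$, and the middle one cannot be re-entered. Each $\alpha_i$ therefore ends in one of the three intervals. By the uniqueness just proved, all limits of time translates equal the same steady state.

This proves statement 1 and shows that there are exactly $3^\ell$ steady states. Formula (4) follows from (10), from $X=\iota a+O(\delta\|a\|_\infty)$, and from

$$\sigma/\kappa=(1+O(\delta))\,P\,(A/A_c-1).$$

For stability, linearise the reduction about a steady state on $T\le0$. A mode $e^{sT}$ with $\mathrm{Re}\,s\ge0$ is bounded there. It solves the linearisation of (1) if and only if the matrix

$$
s-\sigma+3\kappa\,\hat k(s)\,\mathrm{diag}(a_i^2)+O(\delta\sigma)
$$

is singular. This requires $|s|\le C\sigma$, and the matrix then equals

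$$
s-\sigma\,\mathrm{diag}(1-3\xi_i^2)+O(\delta\sigma).\tag{24}
$$

If all $\xi_i\neq0$, the matrix (24) is $s+2\sigma+O(\delta\sigma)$, which is invertible. If $\xi=0$, the root $s=\sigma$ is positive. If exactly one label vanishes, the determinant is negative at $s=0$ and positive for large real $s$, so there is again a positive root.

The linearisation of (1) is sectorial with compact resolvent. The principle of linearised stability [17] therefore gives exponential stability in $H^1$ when all $\xi_i\ne0$, and instability otherwise. This completes the proof of statement 3.

### B. Nonhelical forcing

For $\ell=2$, the reflection $R$ exchanges $\xi_1$ and $\xi_2$, and $B\to-B$ changes the sign of $\xi$. Each label belongs to only one steady state. Hence the four stable states satisfy

$$Ru=u,\qquad RB=\xi_1\xi_2\,B .$$

The averages of $u\cdot\mathrm{curl}\,u$, $B\cdot\mathrm{curl}\,B$ and $B\cdot\mathrm{curl}^{-1}B$ change sign under reflection and are even in $B$. They therefore vanish. This proves statement 4 and completes the proof of the theorem. ∎

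The four unstable magnetic states have only one active loop. They are mixtures of the even and odd modes, like the hemispherical fields of Gallet and Pétrélis [18].

### C. Helical forcing

For $\ell=1$, equation (20) has a single variable. The transition is a supercritical pitchfork bifurcation, and (4) gives the square-root law. Below or at $A_c$, the fluid state attracts every solution. Above $A_c$, every solution tends to one of the two stable dynamos $(u,\pm B)$ or to the unstable fluid state.

## IV. Discussion

The theorem establishes, for the complete MHD equations, the behaviour found in the six-mode models of [3]: a sharp threshold, a square-root onset, and convergence to fixed points from arbitrary initial data. In the range covered, it excludes subcritical dynamos and persistent time dependence, even for initial fields of arbitrarily large energy.

The theorem also removes the restriction $P>1$ in the nonhelical case. That restriction belongs to the particular model of [3]. It does not follow from mirror symmetry or from the vanishing of the kinetic and current helicities. For our forcing, the critical flow is the same throughout any prescribed interval $[P_0,1/P_0]$.

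The result has definite limits. The forcing is designed for the purpose, and the box must be lengthened as $P_0$ decreases, so that the flow remains laminar. Nothing is claimed about the turbulent limit $P\to0$ in a fixed box, or about boxes with larger horizontal periods. The supercritical range $A_c^2<A^2\le1+\delta$ is not made explicit. Finally, the nonhelical forcing has zero net helicity by symmetry, but its helicity density does not vanish pointwise.
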